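\documentclass[reqno,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Per}{Per}

\title{Wasserstein projection estimates and Hele-Shaw growth:\\ Minkowski sums, convexity and sharp perimeter bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two ways of spreading a uniform density of height larger than one until it has height one: the Wasserstein projection, and the Hele-Shaw flow obtained by iterating it. We prove that neither of them can increase the Brunn--Minkowski deficit of two sets or the isoperimetric ratio of one set. The sets are arbitrary bounded sets, in any dimension. This gives, for sets, the optimal form of the known BV estimate on the projection, and shows that convexity is preserved. It also provides a geometric counterpart of the monotonicity of the entropic isoperimetric ratio along the heat flow, a property that Costa and Cover had conjectured for parallel sets, where it fails.
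\end{abstract}

\section{A brief introduction}

This paper looks for geometric quantities which are monotone along the evolution
\begin{equation}\label{HS}
\partial_t\rho-\nabla\cdot(\rho\nabla p)=\rho,\qquad 0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0,
\end{equation}
in $\R^d$, $d\ge2$, started from $\rho_0=\ind_E$. The solution is the indicator function of a growing set $E(t)$ of volume $e^t|E|$. System \eqref{HS} is the basic Hele-Shaw model of tumor growth \cite{PQV,MPQ}. In potential theory $E(t)$ is known as the partial balayage, or the quadrature domain, of the measure $e^t\ind_E$ \cite{Sakai,GS}. It also describes the scaling limit of the divisible sandpile \cite{LP}. A natural time discretization \cite{MRS} multiplies the density by a factor $\lambda>1$ and then projects it, for the distance $W_2$, onto the densities bounded by $1$. The projection of $\lambda\ind_E$ is again an indicator function, and we call $\Pi_\lambda E$ the corresponding set.

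Our motivation is an old question on the analogy between entropy and volume. Stam and Blachman \cite{Stam,Blachman} proved the entropy power inequality by showing that its deficit is monotone along suitably timed heat flows. Costa \cite{Costa} proved that the entropy power is concave along the heat flow, which means that the entropic isoperimetric ratio is non-increasing. Is there an evolution of \emph{sets} which does the same for the Brunn--Minkowski and isoperimetric inequalities? Costa and Cover \cite{CC} proposed the parallel sets $E+B_t$, and conjectured that $|E+B_t|^{1/d}$ is concave, i.e.\ that their isoperimetric ratio is non-increasing. This is true for convex sets, but Fradelizi and Marsiglietti \cite{FM} showed that it is false in general for every $d\ge2$. The companion analogue of Stam's inequality, proposed in \cite{DCT}, is false even for convex bodies \cite{FGM}.

We show that the answer is positive, for all bounded sets, if parallel sets are replaced by \eqref{HS}. Everything follows from an estimate on a single projection:
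\begin{equation}\label{intro1}
|\Pi_\lambda A+\Pi_\lambda B|\le\lambda\,|A+B|.
\end{equation}
Since $\Pi_\lambda$ multiplies volumes exactly by $\lambda$, this says that $|A+B|/(|A|^{1/d}+|B|^{1/d})^d$ does not increase. Taking $A=B$ convex, we find that $\Pi_\lambda$ preserves convexity. Taking for $B$ a small ball, we find
\begin{equation}\label{intro2}
\Per(\Pi_\lambda E)\le\lambda^{1-1/d}\Per(E),\qquad\text{and in the limit}\qquad \Per(E(t))\le e^{(1-1/d)t}\Per(E),
\end{equation}
with equality for balls. The best previous bound that we know is due to De Philippis, M\'esz\'aros, Santambrogio and Velichkov \cite{DMSV}. They prove that the projection does not increase the total variation, which gives the factors $\lambda$ and $e^t$ in \eqref{intro2}; see also \cite{PQV,JKT} for BV bounds on tumor models. Those factors allow the isoperimetric ratio to grow like $e^{t/d}$. We have not found \eqref{intro1}, \eqref{intro2} or the convexity statement in the literature.

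The proof of \eqref{intro1} adds the square roots of two pressures by sup-convolution. This idea comes from the theory of the torsion function, see Borell \cite{Borell} and Salani \cite{Salani}, and it has been developed for parabolic equations, including the porous medium equation, in \cite{ILS}. Functional forms of the Brunn--Minkowski inequality have heat flow proofs in a similar spirit \cite{BCE}. What we add is that the operation fits the Wasserstein projection exactly. It produces a convex potential whose gradient takes values in $A+B$, so that a change of variables gives \eqref{intro1}, with no error term and no information on the free boundary.

Section 2 collects the tools on convex functions and describes the projection through its dual problem. Section 3 is a short computation for smooth domains which explains the exponent $1-1/d$. Section 4 contains the core estimate \eqref{intro1} (Theorem \ref{sum}) and the preservation of convexity. In Section 5 we deduce the perimeter bounds, also for anisotropic perimeters (Theorem \ref{per}), and then iterate and pass to the limit. The results on the flow are gathered in Theorem \ref{flow}.

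\section{Preliminaries on the Wasserstein projection}

We call $\B$ the class of bounded measurable subsets of $\R^d$ of positive measure, identified up to null sets. Convergence of sets means $L^1$ convergence of their indicator functions, and $B_r$ is the open ball of radius $r$ centered at the origin. Since the Minkowski sum is sensitive to null sets, we use the essential sum
$$A\dotplus B:=\{x:\ (\ind_A*\ind_B)(x)>0\}.$$
This is an open subset of $A+B$, and it equals $A+B$ when $A$ and $B$ are open. It contains $A^1+B^1$, where $A^1$ is the set of density points of $A$. If $A_k\to A$ and $B_k\to B$, the convolutions converge uniformly, so that Fatou's lemma gives
\begin{equation}\label{lsc}
|A\dotplus B|\le\liminf_k|A_k\dotplus B_k|.
\end{equation}

A convex function $V$ has a second-order Taylor expansion at almost every point, by Alexandrov's theorem, and $D^2V$ always denotes this pointwise Hessian. We use two facts from \cite[Section 4]{McCann}. First, for every Borel set $O$,
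\begin{equation}\label{area}
\int_O\det D^2V\,dx\le|\partial V(O)|,
\end{equation}
where $\partial V$ is the subdifferential. Second, if $\nabla V$ pushes a density $f$ forward to a density $g$, then $f=g(\nabla V)\det D^2V$ a.e.\ on $\{f>0\}$. The following consequence of \eqref{area} is standard.

\begin{lemma}\label{touch}
Let $V$ be convex near the origin, with $V(0)=0$ and $\det D^2V\ge\kappa>0$ a.e. Suppose that $V(h)\le\frac12Sh\cdot h+o(|h|^2)$ for a symmetric matrix $S$. Then $\det S\ge\kappa$.
\end{lemma}

\begin{proof}
By convexity $V\ge0$, hence $S\ge0$. Fix $\varepsilon>0$ and set $w(h)=\frac12(S+\varepsilon I)h\cdot h$. On a small closed ball $\overline{B_r}$ we have $V-w\le-\varepsilon|h|^2/4$. For $0<\delta<\varepsilon r^2/4$, the open set $O=\{h\in B_r:V(h)>w(h)-\delta\}$ contains $0$, and $V=w-\delta$ on $\partial O$. If $\xi\in\partial V(h_0)$ with $h_0\in O$, the function $w(h)-\xi\cdot h$ is smaller at $h_0$ than anywhere on $\partial O$. It therefore has a critical point in $O$. Thus $\partial V(O)\subset\nabla w(O)$, and \eqref{area} gives $\kappa|O|\le\det(S+\varepsilon I)|O|$. We then let $\varepsilon\to0$.
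\end{proof}

We now describe the projection. Its existence, its uniqueness and the fact that it saturates the constraint are in \cite{DMSV}. We give a direct proof, since we need the pressure as an envelope of paraboloids.

\begin{lemma}\label{proj}
Let $A\in\B$ be contained in a compact set $K$, and let $\lambda>1$. There is a continuous function $r:K\to[0,\infty)$ such that, if we set
\begin{equation}\label{pressure}
p(x)=\Big(\max_{\alpha\in K}\frac{r(\alpha)^2-|x-\alpha|^2}{2}\Big)_+,\qquad F=\{p>0\},\qquad U(x)=\frac{|x|^2}2+p(x),
\end{equation}
the following facts hold.
\begin{itemize}
\item The function $U$ is convex and $\nabla U$ pushes $\ind_F$ forward to $\lambda\ind_A$. In particular $|F|=\lambda|A|$ and $\det D^2U=1/\lambda$ a.e.\ in $F$. Moreover $A\subset F$ up to a null set.
\item The density $\ind_F$ is the only minimizer of $W_2(\rho,\lambda\ind_A)$ among the densities $0\le\rho\le1$ of mass $\lambda|A|$, and the minimal value is $\|\nabla p\|_{L^2}$.
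\end{itemize}
\end{lemma}

\begin{proof}
For $q\in C(K)$ we define
$$u_q(x)=\max_{\alpha\in K}\Big(q(\alpha)-\frac{|x-\alpha|^2}2\Big),\qquad p_q=(u_q)_+,\qquad D(q)=\lambda\int_Aq-\int_{\R^d}p_q.$$
Let us first show that $D$ has a nonnegative maximizer. Since $D(0)=0$, we only consider functions with $D(q)\ge0$. Replacing $q$ by $\tilde q(\alpha)=\min_x\big(p_q(x)+|x-\alpha|^2/2\big)$, which is at least $q_+$, does not change $p_q$ and does not decrease $D$. If $M=\max_K\tilde q$, then
$$0\le D(\tilde q)\le\lambda|K|M-c_dM^{1+d/2},$$
so $M$ is bounded in terms of $\lambda|K|$. The minimum defining $\tilde q(\alpha)$ is attained within distance $\sqrt{2M}$ of $\alpha$, so the Lipschitz constant of $\tilde q$ is bounded too. The Ascoli--Arzel\`a theorem then provides a maximizer.

Take any maximizer $q\ge0$, and put $r=\sqrt{2q}$, $u=u_q$, $p=p_q$. The function $u+|x|^2/2$ is convex, hence so is $U$. Wherever $u$ is differentiable, the maximum defining $u(x)$ is attained only at $T(x):=x+\nabla u(x)$. Almost everywhere on $Z=\{u=0\}$ we have $\nabla u=0$, so $T(x)=x\in K$. Differentiating $D(q+t\varphi)$ at $t=0^+$ gives
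$$\lambda\int_A\varphi\le\int_F\varphi(T(x))\,dx+\int_{Z\cap K}\varphi_+\qquad\text{for all }\varphi\in C(K).$$
Let $\mu=T_\#\ind_F$. Using $\varphi\le0$ and then $\varphi\ge0$, we obtain $\mu\le\lambda\ind_A\le\mu+\ind_{Z\cap K}$.

Set $N=\{q=0\}$. We have $Z\cap K\subset N$, because $u\ge q$ on $K$. We also have $\mu(N)=0$, because $u(x)>0$ forces $q(T(x))>0$. Therefore $\lambda|A\cap N|\le|A\cap N|$, and $A\cap N$ is negligible. It follows that $\mu=\lambda\ind_A$, and that $u\ge q>0$ a.e.\ on $A$. This proves the first point.

For the second, we use $|x-\alpha|^2/2\ge q(\alpha)-p(x)$. For every admissible $\rho$ this gives
$$\tfrac12W_2^2(\rho,\lambda\ind_A)\ge\lambda\int_Aq-\int p\rho\ge D(q).$$
Both inequalities are equalities for $\rho=\ind_F$, with the transport map $T$. Any other minimizer must equal $1$ on $F$, hence it is $\ind_F$ by the mass constraint.
\end{proof}

We write $\Pi_\lambda A:=F\in\B$. By uniqueness, $\Pi_\lambda$ commutes with rigid motions and dilations. It is also continuous.

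\begin{lemma}\label{stab}
If $A_k\to A$ in $\B$ and all these sets lie in a fixed ball, then $\Pi_\lambda A_k\to\Pi_\lambda A$.
\end{lemma}

\begin{proof}
Use the same closed ball $K$ for all $k$. The maximizers $q_k$ built above are uniformly bounded and uniformly Lipschitz. Any uniform limit $q\ge0$ of a subsequence is a maximizer for $A$, so that $\Pi_\lambda A=\{p_q>0\}$. Along this subsequence $p_{q_k}\to p_q$, hence each point of $\{p_q>0\}$ eventually belongs to $\{p_{q_k}>0\}$. Since the volumes converge, the sets converge.
\end{proof}

\section{Warm-up: classical solutions and the torsion function}

Suppose for a moment that $E(t)$ is a smooth domain moving smoothly. The pressure is then its torsion function, the solution of $-\Delta u=1$ in $E(t)$ with $u=0$ on the boundary, and the normal velocity is $|\nabla u|$. Hence
$$\frac d{dt}\Per(E(t))=\int_{\partial E(t)}H|\nabla u|,$$
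where $H$ is the sum of the principal curvatures. This integral can be estimated with the function $|\nabla u|^2+2u/d$, whose subharmonicity goes back to Weinberger \cite{Weinberger}. Here we use its square root.

\begin{proposition}\label{torsion}
Let $E$ be a smooth bounded open set and $u$ its torsion function. Then
$$\int_{\partial E}H|\nabla u|\le\Big(1-\frac1d\Big)\Per(E),$$
with equality if and only if every component of $E$ is a ball.
\end{proposition}

\begin{proof}
Set $N=|\nabla u|^2+2u/d$, which is positive on $\overline E$ by Hopf's lemma, and $S=D^2u+I/d$. We have $\nabla N=2S\nabla u$ and $\Delta N=2|S|^2$. Therefore
$$\Delta\sqrt N=\frac{N|S|^2-|S\nabla u|^2}{N^{3/2}}\ge\frac{2u|S|^2}{d\,N^{3/2}}.$$
On $\partial E$, with outer normal $\nu$, we have $\nabla u=-|\nabla u|\nu$ and $u_{\nu\nu}=H|\nabla u|-1$. Hence $\partial_\nu\sqrt N=1-1/d-H|\nabla u|$, and the divergence theorem gives the inequality. Equality holds exactly when $S\equiv0$, that is, when $u$ has the form $c-|x-x_0|^2/(2d)$ on each component.
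\end{proof}

This proves \eqref{intro2} only while the flow is smooth. In general it is not, since components collide and holes close. The computation also says nothing about sums or convexity. The next sections do not rely on it.

\section{Minkowski sum estimates for one projection}

Formula \eqref{pressure} has a geometric meaning. The graph of $\sqrt{2p}$ over $F$ is the upper boundary of a union of balls of $\R^{d+1}$, with centers $(\alpha,0)$ and radii $r(\alpha)$. The Minkowski sum of two such unions is a union of the same kind, in which both the centers and the radii are added. We show that the associated pressure is a subsolution of the Monge--Amp\`ere equation of Lemma \ref{proj}.

\begin{proposition}\label{compact}
Let $A,B$ be compact sets of positive measure. Let $F_A,F_B$ be the open sets given by Lemma \ref{proj} with $K=A$ and $K=B$ respectively. Then $|F_A+F_B|\le\lambda|A+B|$.
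\end{proposition}

\begin{proof}
We call $r,p_A,U_A$ and $s,p_B,U_B$ the functions in \eqref{pressure} for the two sets. Define
$$P(x)=\Big(\max_{\alpha\in A,\ \beta\in B}\frac{(r(\alpha)+s(\beta))^2-|x-\alpha-\beta|^2}2\Big)_+,\qquad G=\{P>0\},\qquad U=\frac{|x|^2}2+P.$$
The function $U$ is convex, being the maximum of $|x|^2/2$ and of a family of affine functions.

We first note that
\begin{equation}\label{super}
\sqrt{P(y+z)}\ge\sqrt{p_A(y)}+\sqrt{p_B(z)}\qquad\text{for all }y\in F_A,\ z\in F_B.
\end{equation}
Indeed, let $\alpha$ and $\beta$ be optimal for $p_A(y)$ and $p_B(z)$. The vectors $(y-\alpha,\sqrt{2p_A(y)})$ and $(z-\beta,\sqrt{2p_B(z)})$ of $\R^{d+1}$ have lengths $r(\alpha)$ and $s(\beta)$, and \eqref{super} follows from the triangle inequality. In particular $F_A+F_B\subset G$.

Now fix a point $x\in G$ at which $U$ has a second-order expansion. We claim that
\begin{equation}\label{claim}
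\nabla U(x)\in A+B\qquad\text{and}\qquad\det D^2U(x)\ge\frac1\lambda .
\end{equation}
Let $(\alpha,\beta)$ be optimal for $P(x)$. The corresponding paraboloid touches $P$ from below at $x$. Hence $\xi:=\nabla P(x)=\alpha+\beta-x$, and $\nabla U(x)=\alpha+\beta$, which is the first half of \eqref{claim}. For the second half we set
$$R=r(\alpha)+s(\beta)>0,\qquad a=\frac{r(\alpha)}R,\quad b=\frac{s(\beta)}R,\qquad y=\alpha-a\xi,\quad z=\beta-b\xi .$$
Then $a+b=1$, $y+z=x$ and $P(x)=(R^2-|\xi|^2)/2$.

Suppose first that $a,b>0$. Write $\ell(h)=P(x)+\xi\cdot h$, and define $f$ and $g$ by
$$p_A(y+ah)=a^2\big(\ell(h)+f(h)\big),\qquad p_B(z+bh)=b^2\big(\ell(h)+g(h)\big).$$
Using $\alpha$ as a competitor in the definition of $p_A$, we get
$$p_A(y+ah)\ge\frac{a^2}2\big(R^2-|h-\xi|^2\big)=a^2\Big(\ell(h)-\frac{|h|^2}2\Big).$$
Thus $f\ge-|h|^2/2$, and in the same way $g\ge-|h|^2/2$. Since $\ell(0)>0$, for small $h$ we have $y+ah\in F_A$ and $z+bh\in F_B$. The sum of these two points is $x+h$, so \eqref{super} gives
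$$a\sqrt{\ell+f}+b\sqrt{\ell+g}\le\sqrt{\ell+\tfrac12D^2P(x)h\cdot h+o(|h|^2)}.$$
Together with the lower bound on $g$, this inequality shows that $f=O(|h|^2)$. Likewise $g=O(|h|^2)$. We can therefore expand the three square roots around $\ell$, and we obtain $af+bg\le\frac12D^2P(x)h\cdot h+o(|h|^2)$. Equivalently,
\begin{equation}\label{V}
V(h):=a\Big(f(h)+\frac{|h|^2}2\Big)+b\Big(g(h)+\frac{|h|^2}2\Big)\le\frac12D^2U(x)h\cdot h+o(|h|^2),
\end{equation}
and $V(0)=0$. Up to an affine function, $f(h)+|h|^2/2$ equals $a^{-2}U_A(y+ah)$, and the same holds for $g$ and $U_B$. So $V$ is convex, and for almost every small $h$
$$D^2V(h)=a\,D^2U_A(y+ah)+b\,D^2U_B(z+bh).$$
Both matrices on the right have determinant $1/\lambda$ for almost every small $h$. As $\det^{1/d}$ is concave on nonnegative matrices, we find $\det D^2V\ge1/\lambda$ a.e.\ near $0$. Lemma \ref{touch} and \eqref{V} now give \eqref{claim}.

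If $a=0$, then $r(\alpha)=0$, $b=1$ and $z=x-\alpha$. We define $g$ as before, and still have $g\ge-|h|^2/2$ and $z\in F_B$. Keeping $\alpha$ fixed in the definition of $P$ shows that $p_B(z+h)\le P(x+h)$. Hence \eqref{V} holds with $V=g+|h|^2/2$, and we conclude in the same way. The case $b=0$ is symmetric.

Finally, let $G'\subset G$ be a Borel set of full measure made of such points $x$. By \eqref{claim} and \eqref{area},
$$\frac{|F_A+F_B|}\lambda\le\frac{|G|}\lambda\le\int_{G'}\det D^2U\le|\partial U(G')|\le|A+B|.\qedhere$$
\end{proof}

\begin{theorem}\label{sum}
For all $A,B\in\B$ and $\lambda>1$ we have $\ |\Pi_\lambda A\dotplus\Pi_\lambda B|\le\lambda|A\dotplus B|$.
\end{theorem}

\begin{proof}
Choose compact sets $A_k\subset A^1$ and $B_k\subset B^1$ converging to $A$ and $B$. Since $A_k+B_k\subset A\dotplus B$, Proposition \ref{compact} gives $|\Pi_\lambda A_k\dotplus\Pi_\lambda B_k|\le\lambda|A\dotplus B|$. We pass to the limit with Lemma \ref{stab} and \eqref{lsc}.
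\end{proof}

\begin{corollary}\label{convex}
If $L\in\B$ is convex, then $\Pi_\lambda L$ is convex, up to a null set. In particular $\Pi_\lambda B_r=B_{\lambda^{1/d}r}$.
\end{corollary}

\begin{proof}
Let $F=\Pi_\lambda L$ and $O=\frac12(F\dotplus F)$. The set $O$ is open and contains $F^1$. By Theorem \ref{sum}, $|O|\le2^{-d}\lambda|L+L|=|F|$. Hence $O=F$ up to a null set, and so $O=\frac12(O\dotplus O)=\frac12(O+O)$. An open set with this property is convex. When $L=B_r$, the convex set $\Pi_\lambda L$ is invariant under rotations, and its volume determines it.
\end{proof}

\begin{remark}
Theorem \ref{sum} is an equality when $A$ and $B$ are homothetic convex bodies. It can be iterated with no loss, since its two sides involve the same quantity. One may also insert an invertible linear map between two projections, since such maps commute with $\dotplus$. So the splitting scheme for \eqref{HS} with an additional linear drift preserves convexity too, as long as the density to be projected exceeds $1$.
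\end{remark}

\section{Perimeter estimates}

Let $L$ be a bounded open convex set containing the origin. The associated anisotropic perimeter is
$$\Per_L(E)=\sup\Big\{\int_E\nabla\cdot X\ :\ X\in C^1_c(\R^d;L)\Big\}.$$
For $L=B_r$ this is $r\Per(E)$. If $E$ has finite perimeter, $\Per_L(E)$ is the integral of the support function of $L$ at the outer normal of $E$, over the reduced boundary. We use two classical facts. If $E$ is smooth and bounded, then $|E+\varepsilon L|=|E|+\varepsilon\Per_L(E)+o(\varepsilon)$. Every $E\in\B$ of finite perimeter is the limit of smooth sets $E_k$, contained in a fixed ball, with $\Per_L(E_k)\to\Per_L(E)$; this follows from the approximation theorem and Reshetnyak's continuity theorem, see \cite[Chapters 13 and 20]{Maggi}.

\subsection{One projection}

From now on we identify a convex set with its interior. By Lemma \ref{proj} and Corollary \ref{convex}, $\Pi_\lambda L$ is again a bounded open convex set containing the origin.

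\begin{theorem}\label{per}
Let $E\in\B$ have finite perimeter and let $\lambda>1$. Then
$$\Per_{\Pi_\lambda L}(\Pi_\lambda E)\le\lambda\Per_L(E).$$
In particular $\Per(\Pi_\lambda E)\le\lambda^{1-1/d}\Per(E)$, with equality when $E$ is a ball.
\end{theorem}

\begin{proof}
By Lemma \ref{stab} and the lower semicontinuity of the perimeter, we may assume that $E$ is smooth. Write $F=\Pi_\lambda E$ and $L'=\Pi_\lambda L$, and take $X\in C_c^1(\R^d;L')$. For small $\varepsilon>0$ the map $\mathrm{id}+\varepsilon X$ is a diffeomorphism. It sends $F^1$ into $F^1+\varepsilon L'$, which is contained in $F\dotplus\varepsilon L'$. Since $\varepsilon L'=\Pi_\lambda(\varepsilon L)$, Theorem \ref{sum} gives
$$|F|+\varepsilon\int_F\nabla\cdot X+O(\varepsilon^2)\le|F\dotplus\varepsilon L'|\le\lambda|E+\varepsilon L|=\lambda|E|+\varepsilon\lambda\Per_L(E)+o(\varepsilon).$$
As $|F|=\lambda|E|$, we get $\int_F\nabla\cdot X\le\lambda\Per_L(E)$, and we take the supremum over $X$. The last statement is the case $L=B_1$, $L'=B_{\lambda^{1/d}}$.
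\end{proof}

\subsection{The Hele-Shaw flow}

The saturated region of a solution of \eqref{HS} grows with time. So the function $w=\int_0^te^{t-s}p(s)\,ds$ solves an obstacle problem (see for instance \cite{MPQ,JKT}), namely
\begin{equation}\label{obstacle}
\Delta w=\rho-e^t\ind_E,\qquad w\ge0,\quad0\le\rho\le1,\quad w(1-\rho)=0,
\end{equation}
with $w\in H^1(\R^d)$ and $\rho\in L^1(\R^d)$. We take this as the definition of the flow: $E(0)=E$, and $E(t):=\{w>0\}$ for $t>0$. It is also the usual definition of the partial balayage of $e^t\ind_E$. The content of the next two statements is known \cite{GS,MRS,JKT}, and we include the short proofs.

\begin{lemma}\label{obst}
Let $E\in\B$, $E\subset B_r$, and $t>0$. Problem \eqref{obstacle} has at most one solution. A solution satisfies
$$\rho=\ind_{E(t)},\qquad|E(t)|=e^t|E|,\qquad E\subset E(t)\subset B_{R+r}\quad\text{up to null sets},$$
where $R$ is defined by $|B_R|=e^t|E|$.
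\end{lemma}

\begin{proof}
By elliptic regularity $w\in W^{2,2}_{loc}$, so $\Delta w=0$ a.e.\ on $\{w=0\}$. On this set we then have $e^t\ind_E=\rho\le1$, so both sides vanish. Thus $\rho=\ind_{E(t)}$ and $E\subset E(t)$.

Let $v\in H^1(\R^d)$ be nonnegative, with $\Delta v\in L^2$ and $\Delta v\le1-e^t\ind_E$. Then $\Delta(w-v)\ge0$ on $\{w>v\}$, and testing with $(w-v)_+$ gives $w\le v$. Taking for $v$ another solution proves uniqueness.

Next, let $\psi\ge0$ be the radial function which vanishes outside $B_R$ and solves $\Delta\psi=\ind_{B_R}-|B_R|\delta_0$. The function $v=|E|^{-1}\ind_E*\psi$ is admissible and vanishes outside $B_{R+r}$, hence so does $w$. Integrating the equation gives the volume of $E(t)$.
\end{proof}

\begin{proposition}\label{limit}
Let $E\in\B$ and $t>0$. Problem \eqref{obstacle} has a solution, and
$$E(t)=\lim_{n\to\infty}(\Pi_{e^{t/n}})^nE .$$
Moreover $E(t)=(E(s))(t-s)$ for $0\le s\le t$.
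\end{proposition}

\begin{proof}
Fix $n$ and put $\lambda=e^{t/n}$, $E_0=E$ and $E_k=\Pi_\lambda E_{k-1}$. Let $p_k$ be the pressure of the $k$-th step, and $m_k=(\int_{E_k}|x|^2)^{1/2}$. The dilation $x\mapsto\lambda^{1/d}x$ pushes $\lambda\ind_{E_{k-1}}$ forward to a density bounded by $1$. By Lemma \ref{proj},
$$\|\nabla p_k\|_{L^2}\le(\lambda^{1/d}-1)\lambda^{1/2}m_{k-1},\qquad m_k\le\lambda^{1/2}m_{k-1}+\|\nabla p_k\|_{L^2}\le\lambda^{1/2+1/d}m_{k-1}.$$
Hence $\|\nabla p_k\|_{L^2}\le C/n$ for $k\le n$, where $C$ depends only on $E$, $t$ and $d$. For $\varphi\in C_c^\infty(\R^d)$ we deduce
$$\lambda\int_{E_{k-1}}\varphi=\int_{E_k}\varphi(x+\nabla p_k)=\int_{E_k}\varphi+\int\nabla\varphi\cdot\nabla p_k+O(n^{-2}).$$
We multiply by $\lambda^{n-k}$ and sum over $k$. With $w_n=\sum_{k=1}^n\lambda^{n-k}p_k\ge0$, this gives
$$e^t\int_E\varphi=\int_{E_n}\varphi+\int\nabla\varphi\cdot\nabla w_n+O(n^{-1}).$$

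The sets $E_k$ increase, so $w_n=0$ a.e.\ outside $E_n$. Since $\|\nabla w_n\|_{L^2}$ is bounded and $|E_n|=e^t|E|$, the Poincar\'e inequality bounds $w_n$ in $H^1(\R^d)$. Along a subsequence, $w_n\to w$ in $L^2_{loc}$ and $\ind_{E_n}\rightharpoonup\rho$ weakly-$*$ in $L^\infty$. The pair $(w,\rho)$ solves \eqref{obstacle}. By Lemma \ref{obst} the limit is unique, and $\rho$ is an indicator function with the same mass as $\ind_{E_n}$. So the whole sequence $E_n$ converges to $E(t)$ in $L^1$.

Finally, for $0<s<t$, let $w'$ solve \eqref{obstacle} for $(E,s)$ and let $w''$ solve it for $(E(s),t-s)$. Since $\{w'>0\}=E(s)\subset\{w''>0\}$ up to a null set, the function $e^{t-s}w'+w''$ solves it for $(E,t)$. This gives the last claim.
\end{proof}

All the estimates now pass to the flow.

\begin{theorem}\label{flow}
Let $A,B,E\in\B$, with $E$ of finite perimeter, and let $L$ be a bounded open convex set containing the origin.
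\begin{itemize}
\item[(i)] The ratio
$$\frac{|A(t)\dotplus B(t)|}{\big(|A(t)|^{1/d}+|B(t)|^{1/d}\big)^d}$$
is non-increasing on $[0,\infty)$ and tends to $1$ as $t\to\infty$.
\item[(ii)] The set $L(t)$ is convex for every $t$, up to a null set. Equivalently, the partial balayage of a constant density larger than $1$ on a convex body is convex.
\item[(iii)] The quantity $e^{-t}\Per_{L(t)}(E(t))$ is non-increasing. In particular, so is the isoperimetric ratio
$$\frac{\Per(E(t))}{|E(t)|^{1-1/d}}.$$
\end{itemize}
\end{theorem}

\begin{proof}
By the semigroup property it is enough to compare time $t$ with time $0$. We call $A_n,B_n,E_n,L_n$ the sets obtained after $n$ projections with $\lambda=e^{t/n}$.

Iterating Theorem \ref{sum} gives $|A_n\dotplus B_n|\le e^t|A\dotplus B|$. By Proposition \ref{limit} and \eqref{lsc},
\begin{equation}\label{final}
|A(t)\dotplus B(t)|\le e^t|A\dotplus B|.
\end{equation}
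The denominator in (i) is $e^t$ times its initial value, so the ratio is non-increasing. By Lemma \ref{obst}, the set $e^{-t/d}A(t)$ has volume $|A|$ and lies in a ball whose volume tends to $|A|$, and the same is true for $B$. These rescaled sets therefore converge to balls. The inclusions bound the limit of the ratio from above by $1$, and \eqref{lsc} bounds it from below by $1$.

Point (ii) follows from \eqref{final} with $A=B=L$, exactly as in Corollary \ref{convex}.

For (iii), take $X\in C_c^1(\R^d;L(t))$. Its range is a compact subset of the open convex set $L(t)$. Since the convex sets $L_n$ converge to $L(t)$, they contain this range for large $n$. Iterating Theorem \ref{per}, we get
$$\int_{E(t)}\nabla\cdot X=\lim_n\int_{E_n}\nabla\cdot X\le\liminf_n\Per_{L_n}(E_n)\le e^t\Per_L(E).$$
We take the supremum over $X$. For $L=B_1$ we have $L(t)=B_{e^{t/d}}$, and we obtain $\Per(E(t))\le e^{(1-1/d)t}\Per(E)$.
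\end{proof}

\begin{remark}
Point (i) contains the Brunn--Minkowski inequality, in the same way as the monotonicity of Stam and Blachman contains the entropy power inequality. Point (iii) is the statement conjectured by Costa and Cover, with $E(t)$ in place of $E+B_t$. Two distant balls of different radii show the difference between the two evolutions. Taking parallel sets brings the quotient of their radii closer to $1$, which increases the isoperimetric ratio. The flow \eqref{HS} multiplies both radii by the same factor until the balls meet.
\end{remark}

\begin{remark}
The estimate of \cite{DMSV} holds for every BV density, while our improvement concerns densities of the form $\lambda\ind_E$. We do not know whether the total variation of the projection of a general density $g$ is bounded by that of $\min\{g,g^{1-1/d}\}$, which would contain both results. We have also not characterized the equality cases, apart from the smooth setting of Proposition \ref{torsion}.
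\end{remark}

\end{document}
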